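\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Surfaces of nonpositive bisectional curvature with $c_1^2=c_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q05, 14J29, 14F35}
\keywords{bisectional curvature, Chern numbers, holonomy, symmetric differentials}

\begin{document}

\begin{abstract}
We classify the compact hermitian surfaces of nonpositive bisectional curvature with $c_1^2=c_2>0$. Up to a finite \'etale cover, they are the smooth ample divisors in abelian threefolds, with the metric induced by a flat metric. It follows that every compact K\"ahler surface with Griffiths semipositive cotangent bundle has a nonzero symmetric differential.
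\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $X$ be a compact complex surface, and let $h$ be a hermitian metric on $T_X$ whose Chern connection has nonpositive holomorphic bisectional curvature. Equivalently, the dual metric on $\Omega_X$ is Griffiths semipositive. The tautological class $\zeta$ on $\PP(\Omega_X)$ is then represented by a semipositive form, so
$$
c_1^2(X)-c_2(X)=\zeta^3\geq 0 .
$$
This is one of the basic Chern number inequalities for semipositive bundles \cite{DPS94}. If it is strict, then $\Omega_X$ is big. If $c_1^2=c_2=0$, the surface is not of general type and the classification of surfaces applies (see \cite{WZ02} for K\"ahler metrics in any dimension). This leaves the case $c_1^2=c_2>0$.

Smooth ample divisors in abelian threefolds are examples, and one expects them to be the only ones up to \'etale covers. The difficulty is that the curvature hypothesis is local, while the conclusion requires global holomorphic $1$-forms. We prove that the expectation is correct. The metric is not assumed to be K\"ahler or real analytic.

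\begin{theorem}\label{thmmain}
Let $(X,h)$ be a compact hermitian surface of nonpositive holomorphic bisectional curvature. Suppose that
$$
c_1^2(X)=c_2(X)>0 .
$$
Then there exist a finite \'etale cover $\nu:X'\to X$, an abelian threefold $A$ and an embedding of $X'$ as an ample divisor in $A$, such that $\nu^*h$ is the restriction of a translation invariant metric on $A$. In particular $h$ is K\"ahler and real analytic.

Conversely, every surface that is \'etale covered by a smooth ample divisor in an abelian threefold has $c_1^2=c_2>0$ and carries such a metric.
\end{theorem}

The closest earlier work is that of Zheng \cite{Zhe96}, who related nonpositively curved K\"ahler metrics to isometric immersions as hypersurfaces in Euclidean space. To our recollection the expectation above is also his. We have not been able to check its original formulation, and we claim no novelty for the local computation of Section~\ref{subsecflat} in the K\"ahler case. On the algebraic side, a surface of general type with $\Omega_X$ nef and $c_1^2=c_2$ is known to have irregularity three and unramified Albanese map, \emph{provided} that it has maximal Albanese dimension (see \cite[Section~4]{Man03}). Theorem~\ref{thmmain} makes no assumption on the Albanese map or on $\pi_1(X)$.

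The proof has two parts. We first show that $\Omega_X$ is a quotient of a unitary flat bundle of rank three. The curvature gives this on an open set, and the smoothness of $h$ lets us extend the flat bundle to $X$. At that stage the holonomy could still be dense in $\mathrm U(3)$. The second part rules this out.

\begin{proposition}\label{propfinite}
Let $X$ be a smooth projective surface with ample canonical bundle. Let $U$ be a unitary flat bundle of rank three that admits a holomorphic surjection $U\to\Omega_X$. Then the monodromy of $U$ is finite.
\end{proposition}

The symmetric powers of the standard representation of $\mathrm{SL}_3$ are irreducible, so large holonomy leaves no effective divisor in any multiple of $\zeta$. This use of symmetric powers comes from Mumford's example \cite[Example~I.10.6]{Har70} and its higher rank form \cite[Proposition~1.3]{HP19}. On the other hand, infinite holonomy produces such a divisor, by a theorem of Brunebarbe, Klingler and Totaro. The smaller holonomy groups are excluded with the structure theorems for local systems of rank one and two.

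\subsection{Symmetric differentials}
A symmetric differential is a section of $S^m\Omega_X$ for some $m\geq1$. Whether a surface of general type with $c_1^2\leq c_2$ has one is a delicate question (see \cite{BOR26}). The nonvanishing conjecture of \cite{HP23} predicts that it does as soon as $\Omega_X$ is pseudoeffective. We obtain this conclusion for semipositive $\Omega_X$.

\begin{corollary}\label{corsym}
Let $X$ be a compact K\"ahler surface such that $\Omega_X$ has a Griffiths semipositive hermitian metric.
\begin{enumerate}[(a)]
\item The surface $X$ has a nonzero symmetric differential.
\item If no finite \'etale cover of $X$ has a nonzero holomorphic $1$-form, for instance if $X$ is simply connected, then $c_1^2(X)>c_2(X)$ and $\Omega_X$ is big.
\end{enumerate}
\end{corollary}

Our arguments use the metric in an essential way. We prove nothing when $\Omega_X$ is merely nef; recall that even ample bundles need not be Griffiths semipositive \cite{DX26}. We also leave open the analogue of Corollary~\ref{corsym} in higher dimension.

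\section{Notation, basic facts and proof of Proposition \ref{propfinite}}

Surfaces and covers are connected. We write $\pi:\PP(\Omega_X)\to X$ for the bundle of lines in $T_X$, and $\zeta=c_1(\sO(1))$. Then $\pi_*\sO(m)=S^m\Omega_X$, and
\begin{equation}\label{eqsegre}
\zeta^3=c_1^2(X)-c_2(X),\qquad \zeta^2\cdot\pi^*L=K_X\cdot L
\end{equation}
for every line bundle $L$ on $X$. We denote the unit disc by $\D$.

\subsection{Local systems}
On a compact K\"ahler manifold, the holomorphic sections of a unitary flat bundle are parallel. They are therefore the invariants of the monodromy. We will use the following three results.

\begin{theorem}[{\cite[Theorem~0.1]{BKT13}}]\label{thmBKT}
If the fundamental group of a compact K\"ahler manifold has a finite dimensional linear representation with infinite image, then the manifold has a nonzero symmetric differential.
\end{theorem}

\begin{theorem}[\cite{CS08}]\label{thmCS}
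Let $X$ be a projective manifold, and let $\rho:\pi_1(X)\to\mathrm{SL}_2(\C)$ have Zariski dense image. Then the projectivisation of $\rho$ factors through $\pi_1(Y)$ for some morphism $X\to Y$, where $Y$ is a smooth Deligne--Mumford curve or a polydisc Shimura stack.
\end{theorem}

\begin{theorem}[\cite{Sim93}]\label{thmSimpson}
Let $X$ be a projective manifold. The set
$$
\Sigma=\{\chi\in\mathrm{Hom}(\pi_1(X),\C^*)\ |\ H^1(X,\C_\chi)\neq0\}
$$
is a finite union of translates of algebraic subtori by torsion points.
\end{theorem}

\subsection{Quotients of a flat bundle of rank three}
In this subsection $X$ and $U$ are as in Proposition~\ref{propfinite}. These hypotheses are preserved by finite \'etale covers. Taking determinants identifies the kernel of $U\to\Omega_X$, and we get an exact sequence
\begin{equation}\label{eqflatseq}
0\to\det U\otimes K_X^{-1}\to U\to\Omega_X\to0 .
\end{equation}
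Thus $\Omega_X$ is nef, and its total Chern class in real cohomology is $1+K_X+K_X^2$. In particular $\zeta$ is nef and $\zeta^3=0$.

\begin{lemma}\label{lemsections}
For every unitary flat bundle $M$ and every $m\geq1$, the natural map
$$
H^0(X,S^mU\otimes M)\to H^0(X,S^m\Omega_X\otimes M)
$$
is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eqflatseq}, the surjection $S^mU\otimes M\to S^m\Omega_X\otimes M$ has kernel $M'\otimes K_X^{-1}$, where $M'=S^{m-1}U\otimes\det U\otimes M$ is unitary flat. Since $K_X$ is ample, $(M')^*\otimes K_X$ is Nakano positive. Nakano vanishing and Serre duality give $H^i(X,M'\otimes K_X^{-1})=0$ for $i=0,1$.
\end{proof}

\begin{lemma}\label{lemdisc}
Let $\tilde X$ be the universal cover of $X$. Let $\varphi:\tilde X\to\D^k$ be a holomorphic map that is equivariant for a homomorphism $\pi_1(X)\to\mathrm{Aut}(\D^k)$. Then $\varphi$ is constant.
\end{lemma}

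\begin{proof}
After a finite \'etale cover, $\pi_1(X)$ preserves the factors of $\D^k$, so we may assume $k=1$. Suppose that $\varphi$ is not constant. The line bundle $\varphi^*\Omega_\D$ descends to a line bundle $L$ on $X$. The Poincar\'e metric induces a metric on $L$ whose curvature is semipositive and not identically zero. Hence $K_X\cdot L>0$.

The differential of $\varphi$ is a nonzero map $L\to\Omega_X$, so $\zeta-\pi^*L$ is the class of an effective divisor. Since $\zeta$ is nef, \eqref{eqsegre} gives
$$
0\leq\zeta^2\cdot(\zeta-\pi^*L)=-K_X\cdot L,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propfinite}]
Let $G\subset\mathrm{GL}(U_x)$ be the Zariski closure of the monodromy group. It is reductive because the monodromy is unitary. After a finite \'etale cover it is connected. Its derived group $G'$ is a connected semisimple subgroup of $\mathrm{SL}_3$. So $G'$ is $\mathrm{SL}_3$, or has rank one, or is trivial.

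\emph{Case 1: $G'=\mathrm{SL}_3$.} For $m\geq1$ the representation $S^mU_x$ of $G'$ is irreducible and nontrivial. It therefore has no nonzero monodromy invariants. By Lemma~\ref{lemsections}, $H^0(X,S^m\Omega_X)=0$ for all $m\geq1$. Since the monodromy is infinite, this contradicts Theorem~\ref{thmBKT}.

\emph{Case 2: $G'$ has rank one.} The quotient of $G$ by its centre is $\mathrm{PGL}_2(\C)$, so we obtain a Zariski dense representation of $\pi_1(X)$ in this group. The preimage of its image in $\mathrm{SL}_2(\C)$ is finitely generated and linear, hence residually finite. It thus has a subgroup of finite index that does not contain $-1$. So, after a finite \'etale cover, the representation lifts to a Zariski dense representation in $\mathrm{SL}_2(\C)$.

Let $X\to Y$ be given by Theorem~\ref{thmCS}. If $Y$ is a curve, then it is hyperbolic, because $\pi_1(Y)$ is not virtually solvable. In both cases we obtain an equivariant holomorphic map $\tilde X\to\D^k$, where $\pi_1(Y)$ acts on $\D^k$ with finite stabilisers. This map is constant by Lemma~\ref{lemdisc}. So $\pi_1(X)$ has finite image in $\pi_1(Y)$, which contradicts Zariski density.

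\emph{Case 3: $G$ is a torus.} Then $U$ is the sum of three flat line bundles, given by unitary characters $\chi_1,\chi_2,\chi_3$. For a unitary character $\chi$ with flat line bundle $M_\chi$, the Hodge decomposition reads
$$
H^1(X,\C_\chi)\simeq H^0(X,\Omega_X\otimes M_\chi)\oplus\overline{H^0(X,\Omega_X\otimes M_\chi^{-1})}.
$$
By Lemma~\ref{lemsections} with $m=1$, the unitary points of $\Sigma$ are exactly the characters $\chi_i^{\pm1}$. A torsion translate of a subtorus of positive dimension has infinitely many unitary points. By Theorem~\ref{thmSimpson}, $\Sigma$ is therefore a finite set of torsion points. Hence the $\chi_i$ are torsion and the monodromy is finite.
\end{proof}

\section{Metrics with vanishing second Segre form}

Throughout this section $(X,h)$ satisfies the hypotheses of Theorem~\ref{thmmain}. Our goal is the following statement.

\begin{proposition}\label{propflat}
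There exist a unitary flat bundle $U$ of rank three on $X$ and a holomorphic surjection $U\to\Omega_X$, such that $h$ is induced by the dual inclusion $T_X\subset U^*$.
\end{proposition}

\subsection{The curvature tensor}
Let $\Theta_T$ be the Chern curvature of $(T_X,h)$. For $v,\xi\in T_{X,x}$ set
$$
H_v(\xi):=-h\big(\Theta_T(\xi,\bar\xi)v,v\big)\geq0 .
$$
The form $\kappa:=-\frac{i}{2\pi}\tr\Theta_T$ is semipositive and represents $c_1(K_X)$. If $e_1,e_2$ is a unitary basis of $T_{X,x}$, then $\kappa$ corresponds to the hermitian form $H_{e_1}+H_{e_2}$. We define
$$
c:=\det\nolimits_h(H_{e_1}+H_{e_2}),\qquad X_0:=\{x\in X\ |\ c(x)>0\}.
$$
The function $c$ is smooth and nonnegative on $X$. The open set $X_0$ is the locus where $\kappa$ is positive definite. It is not empty, since $\int_X\kappa^2=c_1^2(X)>0$.

Consider the curvature form of $\sO(1)$ at $[v]\in\PP(\Omega_X)$. It is the direct sum of the Fubini--Study form on the vertical space and a positive multiple of $H_v$ on the horizontal space. So it is semipositive, and its cube is a positive multiple of $\det H_v$. The integral of the cube is $c_1^2-c_2=0$. Hence
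\begin{equation}\label{eqdet}
\det H_v=0\qquad\text{for all }v\in T_X .
\end{equation}

\begin{lemma}\label{lemtypes}
The set $X_0$ is a disjoint union of two open sets $X_{\rm I}$ and $X_{\rm II}$ with the following property. Set $(E,\varepsilon)=(T_X,-1)$ on $X_{\rm I}$, and $(E,\varepsilon)=(\Omega_X,+1)$ on $X_{\rm II}$. Then locally there is a smooth nondegenerate bilinear form $q:E\times T_X\to\C$, unique up to a function of modulus one, such that
\begin{equation}\label{eqrankone}
\big\langle\Theta_E(\xi,\bar\eta)v,w\big\rangle=\varepsilon\,q(v,\xi)\,\overline{q(w,\eta)} .
\end{equation}
\end{lemma}

\begin{proof}
Fix a unitary basis of $T_{X,x}$. There is a real linear endomorphism $\beta$ of the space of hermitian $2\times2$ matrices such that $\beta(vv^*)$ is the matrix of $H_v$. The determinant is a Lorentzian form on this space. By \eqref{eqdet}, the quadratic form $\det\circ\beta$ vanishes on the light cone, so it is a multiple of $\det$. Evaluating at the identity matrix gives $\det\circ\beta=c(x)\det$.

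Suppose that $c(x)>0$. Then $\beta/\sqrt{c(x)}$ is a Lorentz transformation. It preserves the cone of positive matrices, because it sends the identity to a positive matrix. Thus $\beta(t)=gtg^*$ or $\beta(t)=g\bar tg^*$ for some invertible matrix $g$. The two cases are distinguished by the sign of the determinant of $\beta$, so each defines an open subset of $X_0$.

It follows that either $H_v(\xi)=|q(v,\xi)|^2$ or $H_v(\xi)=|q(h(\cdot,v),\xi)|^2$, with $q$ bilinear and nondegenerate. These two cases define $X_{\rm I}$ and $X_{\rm II}$. Polarising, and passing to the dual bundle in the second case, we obtain \eqref{eqrankone}. The curvature of $E$ is then a smooth semidefinite hermitian form of rank one on $E\otimes T_X$. So $q$ is unique up to a phase, and it can be chosen smooth locally.
\end{proof}

\subsection{The flat connection}\label{subsecflat}
Equation \eqref{eqrankone} has the shape of the Gauss equation of a hypersurface. The Bianchi identity supplies the remaining structure equations.

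\begin{lemma}\label{lemconnection}
On each of $X_{\rm I}$ and $X_{\rm II}$ there exist a smooth hermitian line bundle $N$ and a flat connection $\nabla$ on $V=E\oplus N$ with the following properties.
\begin{enumerate}[(a)]
\item The connection $\nabla$ preserves the hermitian form $h_E\oplus(-\varepsilon h_N)$.
\item The subbundle $E\subset V$ is holomorphic, and its second fundamental form is $q$ in a local unitary frame of $N$.
\end{enumerate}
Moreover,
\begin{equation}\label{eqlogc}
\frac{i}{2\pi}\partial\bar\partial\log c=
\begin{cases}-4\kappa&\text{on }X_{\rm I},\\ \ \ \,2\kappa&\text{on }X_{\rm II}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Choose a local unitary frame $e_1,e_2$ of $E$, and let $\theta$ be the matrix of the Chern connection. The forms $a_j:=q(e_j,\cdot)$ are a basis of the $(1,0)$-forms. Let $a=(a_1,a_2)$, and let $a^*$ be the conjugate column. Then \eqref{eqrankone} reads
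$$
\Theta_E=d\theta+\theta\wedge\theta=-\varepsilon\,a^*\wedge a .
$$

\emph{Step 1. The Codazzi equation.} Set $b:=da+a\wedge\theta$. The Bianchi identity for $E$ gives
$$
\bar b_i\wedge a_j=\bar a_i\wedge b_j\qquad\text{for all }i,j .
$$
The form $b_i$ has no $(0,2)$-part. So we can write $b_i=b_i'+\sum_k\mu_{ik}\wedge a_k$, with $b_i'$ of type $(2,0)$ and $\mu_{ik}$ of type $(0,1)$. In the $(2,1)$-part of the identity, the coefficients of $\bar a_k$ give
$$
-\bar\mu_{ik}\wedge a_j=\delta_{ik}\,b_j'\qquad\text{for all }i,j,k .
$$
A $(1,0)$-form is determined by its products with $a_1$ and $a_2$. Hence $\mu_{12}=\mu_{21}=0$ and $\mu_{11}=\mu_{22}=:\mu$, and $b_j'=-\bar\mu\wedge a_j$. The purely imaginary form $\lambda:=\bar\mu-\mu$ therefore satisfies
\begin{equation}\label{eqcodazzi}
da+a\wedge\theta+\lambda\wedge a=0 .
\end{equation}
This equation determines $\lambda$ uniquely.

\emph{Step 2. Flatness.} Consider the connection with matrix
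$$
\begin{pmatrix}\theta&\varepsilon a^*\\ a&\lambda\end{pmatrix}.
$$
It preserves the hermitian form $\mathrm{diag}(1,1,-\varepsilon)$. The upper left block of its curvature is $\Theta_E+\varepsilon a^*\wedge a=0$. The off-diagonal blocks vanish by \eqref{eqcodazzi} and its conjugate. The only remaining entry is a $2$-form $\gamma$ in the lower right corner. The Bianchi identity for this connection gives $\gamma\wedge a_j=\gamma\wedge\bar a_j=0$ for $j=1,2$. Since the $a_j$ and $\bar a_j$ span all $1$-forms, $\gamma=0$.

If $q$ is replaced by $e^{i\phi}q$, then $\lambda$ is replaced by $\lambda-i\,d\phi$. So the local constructions glue to a line bundle $N$ and a flat connection on $E\oplus N$. Since $a$ has type $(1,0)$, the operator $\nabla^{0,1}$ preserves $E$ and induces its holomorphic structure. This proves (a) and (b).

\emph{Step 3. The function $c$.} We have $c=|a_1\wedge a_2|_h^2$. By \eqref{eqcodazzi},
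$$
d(a_1\wedge a_2)=\tau\wedge a_1\wedge a_2,\qquad\text{where }\tau:=\tr\theta-2\lambda .
$$
Flatness gives $d\lambda=-\tr\Theta_E$, so $d\tau=3\tr\Theta_E$. Write $a_1\wedge a_2=u\,dz_1\wedge dz_2$ in holomorphic coordinates. Then $\bar\partial\log u=\tau^{0,1}$. As $\tau$ is purely imaginary,
$$
\partial\bar\partial\log|u|^2=\partial\tau^{0,1}+\bar\partial\tau^{1,0}=3\tr\Theta_E .
$$
We also have $\partial\bar\partial\log|dz_1\wedge dz_2|_h^2=\tr\Theta_T$. Therefore
$$
\partial\bar\partial\log c=3\tr\Theta_E+\tr\Theta_T .
$$
Taking $E=T_X$ and $E=\Omega_X$ gives \eqref{eqlogc}.
\end{proof}

\subsection{The degenerate locus}

\begin{lemma}\label{lemanalytic}
The set $X_{\rm II}$ is empty, and $Z:=X\setminus X_0$ is a proper analytic subset of $X$.
\end{lemma}

\begin{proof}
The set $X_{\rm II}$ is open and closed in $X_0$, so $c$ vanishes on its boundary. If it were not empty, $c$ would attain a maximum at one of its points. This is impossible, since $\log c$ is strictly plurisubharmonic on $X_{\rm II}$ by \eqref{eqlogc}.

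On a coordinate ball, choose a smooth function $\psi$ with $\frac{i}{2\pi}\partial\bar\partial\psi=4\kappa$. The function $\log c+\psi$ is continuous with values in $[-\infty,\infty)$. By \eqref{eqlogc} it is pluriharmonic where it is finite. Hence it is plurisubharmonic or identically $-\infty$. Since $X$ is connected and $X_0\neq\emptyset$, the second possibility occurs on no ball. Thus
$$
S:=\frac{i}{2\pi}\partial\bar\partial\log c+4\kappa
$$
is a closed positive current on $X$, and it vanishes on $X_0$.

The function $c$ is smooth and nonnegative. So at a point $z\in Z$ it satisfies $c(x)=O(|x-z|^2)$, and the Lelong number of $S$ at $z$ is at least one. Consequently $Z$ is exactly the set where the Lelong number of $S$ is at least one. This set is analytic by Siu's theorem \cite{Siu74}.
\end{proof}

\subsection{Proof of Proposition \ref{propflat}}
By Lemmas~\ref{lemconnection} and~\ref{lemanalytic}, on $X_0=X\setminus Z$ the bundle $T_X$ is an isometric holomorphic subbundle of a unitary flat bundle $V$ of rank three. Set $U_0:=V^*$. Restricting a local parallel section of $U_0$ to $T_X$ gives a holomorphic $1$-form. If $\alpha_1,\alpha_2,\alpha_3$ are the forms given by a parallel unitary frame, then
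\begin{equation}\label{eqsumsquares}
h(v,v)=\sum_{j=1}^3|\alpha_j(v)|^2\qquad\text{for all }v\in T_X .
\end{equation}
None of the $\alpha_j$ vanishes identically. Indeed, a parallel section that annihilates $T_X$ on an open set also annihilates $\nabla_\xi v$ for all vector fields $\xi$ and $v$. Since $q\neq0$, it then annihilates $V$.

\smallskip
\emph{Claim. The monodromy of $U_0$ around every one-dimensional component of $Z$ is trivial.}
\smallskip

Granting the claim, we conclude as follows. The kernel of $\pi_1(X_0)\to\pi_1(X)$ is normally generated by small loops around these components. So $U_0$ extends to a unitary flat bundle $U$ on $X$. The map $U\to\Omega_X$ is bounded on $X_0$ by \eqref{eqsumsquares}, so it extends holomorphically to $X$. By continuity \eqref{eqsumsquares} holds everywhere. As $h$ is positive definite, $U\to\Omega_X$ is surjective, and the proposition follows.

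\smallskip
\emph{Proof of the claim.} Near a general point of the component, choose coordinates $(z,w)$ on a bidisc such that $Z=\{z=0\}$. Choose a multivalued parallel unitary frame that diagonalises the local monodromy. Write the eigenvalues as $e^{2\pi is_j}$ with $0\leq s_j<1$. Then $\alpha_j=z^{s_j}\beta_j$, where $\beta_j$ is a single-valued holomorphic form on $\{z\neq0\}$. Since $\alpha_j$ is bounded and $s_j<1$, the form $\beta_j$ extends holomorphically to the bidisc.

Suppose that $s_1>0$. Choose a constant vector field $v$ and a value $w_0$ such that $z\mapsto\beta_1(v)(z,w_0)$ is not identically zero. On the disc $\{w=w_0\}$, equation \eqref{eqsumsquares} gives
$$
f(z):=h(v,v)-\sum_{s_j=0}|\beta_j(v)|^2=\sum_{s_j>0}|z|^{2s_j}|\beta_j(v)|^2 .
$$
The first expression shows that $f$ is smooth at $0$. The second shows that $f(z)\sim C|z|^{2t}$ as $z\to0$, where $C>0$ and $t>0$ is not an integer. The first nonzero homogeneous Taylor polynomial of $f$ would then equal $C|z|^{2t}$. This function is not a polynomial, a contradiction. \qed

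\section{Proof of Theorem \ref{thmmain} and Corollary \ref{corsym}}

We need a special case of the Fulton--Hansen type theorems for abelian varieties \cite{Deb95}, and we include its short proof.

\begin{lemma}\label{lemembedding}
Let $X$ be a smooth projective surface with $K_X$ ample. Suppose that $\Omega_X$ is globally generated and $h^0(X,\Omega_X)=3$. Then the Albanese map $a:X\to A$ embeds $X$ as an ample divisor.
\end{lemma}

\begin{proof}
The map $a$ is an immersion. Its Gauss map $g:X\to\PP^2$ satisfies $g^*\sO(1)\simeq K_X$, so it is finite. Consider
$$
\delta:X\times X\to A,\qquad(x,y)\mapsto a(x)-a(y).
$$
It is a submersion outside the set $\{g(x)=g(y)\}$, which has codimension two. In particular it is surjective. Let $X\times X\to B\to A$ be its Stein factorisation.

Every prime divisor of $B$ is dominated by a prime divisor of $X\times X$, and $\delta$ is a submersion at a general point of the latter. So $B\to A$ is \'etale in codimension one, hence \'etale by purity. Since $A$ is the Albanese variety, $\delta$ is surjective on fundamental groups. Thus $B=A$, and the fibres of $\delta$ are connected.

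The diagonal is open and closed in $\delta^{-1}(0)=X\times_AX$, because $a$ is unramified. It is therefore the whole fibre, and $a$ is an embedding. By adjunction the divisor $X\subset A$ satisfies $X^3=K_X^2>0$. An effective divisor on an abelian variety with positive top self-intersection is ample.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}
Since $c_1^2(X)>0$, the surface $X$ is projective \cite[Theorem~IV.6.2]{BHPV04}. The bundle $\Omega_X$ is nef, so $K_X$ is nef and $X$ contains no rational curve. By the Hodge index theorem and adjunction, an irreducible curve of $K_X$-degree zero would be rational. Hence $K_X$ is ample.

Let $U\to\Omega_X$ be given by Proposition~\ref{propflat}. By Proposition~\ref{propfinite}, there is a finite \'etale cover $\nu:X'\to X$ on which $U$ is trivial as a flat bundle. Then $\Omega_{X'}$ is globally generated. By Lemma~\ref{lemsections}, the forms $\alpha_1,\alpha_2,\alpha_3$ given by a parallel unitary frame are a basis of $H^0(X',\Omega_{X'})$. By Lemma~\ref{lemembedding}, $X'$ is an ample divisor in its Albanese threefold $A$. The $\alpha_j$ are restrictions of translation invariant forms on $A$. So $\nu^*h=\sum|\alpha_j|^2$ is the restriction of a translation invariant metric.

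For the converse, let $X'\to X$ be finite \'etale, with $X'$ a smooth ample divisor in an abelian threefold $A$. The conormal sequence gives $c_1^2(X')=c_2(X')=(X')^3>0$, so $c_1^2(X)=c_2(X)>0$. By the Lefschetz theorem $\pi_1(X')\simeq\pi_1(A)$. Hence every finite \'etale cover of $X'$ is again an ample divisor in an abelian threefold, and we may assume that $X'\to X$ is Galois.

The Galois group acts on $A=\mathrm{Alb}(X')$ by affine maps, so it preserves some translation invariant metric. The restriction of this metric to $X'$ has nonpositive bisectional curvature, and it descends to $X$. \qed

\subsection{Proof of Corollary \ref{corsym}}
The line bundle $\sO(1)$ on $\PP(\Omega_X)$ is semipositive, so $c_1^2\geq c_2$. If $c_1^2>c_2$, then $\zeta^3>0$, and $\sO(1)$ is big by the holomorphic Morse inequalities \cite{Dem85}. Both statements hold in this case.

Suppose now that $c_1^2=c_2$. This number is nonnegative, since $K_X$ is semipositive. If it is zero, Noether's formula gives $\chi(\sO_X)=0$. As $X$ is K\"ahler, it then has a nonzero holomorphic $1$-form. If it is positive, Theorem~\ref{thmmain} provides a nonzero holomorphic $1$-form on a finite \'etale cover. This proves (b).

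For (a), we may take this cover to be Galois, say of degree $m$. The product of the $m$ Galois translates of the $1$-form is a nonzero invariant section of $S^m\Omega$. It descends to $X$. \qed

\end{document}
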